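\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\rI{\mathrm{I}}
\def\rP{\mathrm{P}}
\def\ve{\varepsilon}
\def\type{\operatorname{type}}
\def\qed{\hfill$\Box$\par\medskip}
\title{\bf On the Orbifold Hamiltonian Structure \\ of the First Painlev\'e Hierarchy \\
and Its Uniqueness below the Critical Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every member of the first Painlev\'e hierarchy is a polynomial Hamiltonian system on two
explicit charts, one of them an orbifold chart. We show that it is the only differential
system, Hamiltonian or not, that is holomorphic on both charts and grows in the momenta more
slowly than a critical rate over some nonpluripolar set of positions. The order of this rate
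is optimal for every member. For the first Painlev\'e equation the rate is
$\exp(\kappa_1|y|^{5/3})$ with $\kappa_1=3\Gamma(1/3)^3/(10\pi)$, and the constant is optimal too.
\end{abstract}

\section{Introduction}\label{sec:intro}

Takano's problem asks whether a Painlev\'e equation is determined by Okamoto's spaces of
initial conditions \cite{Okamoto}. After the work of Takano and his collaborators on the
other five equations \cite{MMT,ST}, the first equation $\rP_{\rI}$ was treated by Iwasaki and
Okada \cite{IO} and by Chiba \cite{Chiba1}. Iwasaki and Okada attach an orbifold chart to the
$(x,y)$-plane. They prove that $\rP_{\rI}$ is the only Hamiltonian system whose Hamiltonians are
holomorphic on the charts and meromorphic on the compactified fibration
\cite[Theorem 1.2]{IO}. The last condition makes the Hamiltonians polynomial in the phase
variables. Filipuk and Stokes \cite{FS} have studied such structures for some
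quasi-Painlev\'e equations of second order.

In this article we extend the theorem of Iwasaki and Okada to all members of the first
Painlev\'e hierarchy and drop the assumption that the system is Hamiltonian. We also replace
meromorphy by an exponential bound of optimal order, which is imposed only in the momenta and
only over an arbitrarily small set of positions. For $\rP_{\rI}$ we find the exact constant at
which uniqueness fails.

Fix an integer $g\ge1$ and constants $t_2,\dots,t_g\in\C$. Let $t=t_1$ be the time variable and put
\[
n=2g+3,\qquad \Theta(\xi)=\frac4n\,\xi^n+\sum_{j=1}^g t_j\xi^{2j-1},\qquad
\theta(\xi)=\frac{\Theta'(\xi)}{2\xi}.
\]
Then $\theta^2$ is a Laurent polynomial in $\lambda=\xi^2$. Let $Q(\lambda)$ be the sum of its
terms of degree at least $g$. For $x,y\in\C^g$ put
\[
U(\lambda)=\lambda^g-\sum_{j=1}^g x_j\lambda^{g-j},\qquad
V(\lambda)=\Bigl[U(\lambda)\sum_{j=1}^g y_j\lambda^{j-g-1}\Bigr]_+,
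\]
where $[\ \cdot\ ]_+$ is the polynomial part. Let $h(\lambda)=\sum_{j=1}^g h_j\lambda^{g-j}$ be the
remainder of $V^2-Q$ on division by $U$. The $g$-th member of the hierarchy is
\begin{equation}\label{eqn:PI}
\frac{dx_j}{dt}=\frac{\partial H_{\rI}}{\partial y_j},\qquad
\frac{dy_j}{dt}=-\frac{\partial H_{\rI}}{\partial x_j},\qquad H_{\rI}=\frac{h_1}{2}\in\C[x,y,t].
\end{equation}
Up to normalization this is the Hamiltonian form of the string equation of type $(2,2g+1)$;
see Takasaki \cite{Takasaki} and Marchal and Alameddine \cite{MA}. For $g=1$ we have
$H_{\rI}=y^2/2-2x^3-tx$, which gives $\rP_{\rI}$: $\ddot x=6x^2+t$.

\par\medskip\noindent
{\bf $\bullet$ The orbifold chart}. Take new variables $z,w\in\C^g$. Let
$\omega=w_1+O(w_1^3)$ be the odd power series in $w_1$, with coefficients in
$\C[w_2,\dots,w_g]$, that solves
\begin{equation}\label{eqn:omega}
w_1^2=\omega^2+w_2\,\omega^4+\dots+w_g\,\omega^{2g}.
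\end{equation}
Let $\Phi(w,t)$ be the principal part of $\Theta(-1/\omega)$ at $w_1=0$. We map
$\{w_1\ne0\}$ two-to-one onto $\{x_1\ne0\}$ by
\begin{equation}\label{eqn:glue}
x_1=\frac1{w_1^2},\quad x_j=\frac{w_j}{w_1^2}\ \ (j\ge2),\qquad
\sum_j y_j\,\delta x_j=\delta\Phi+\frac{\delta w_1}{w_1}-\sum_j z_j\,\delta w_j,
\end{equation}
where $\delta$ is the exterior derivative at fixed $t$. Since $\Phi$ is odd in $w_1$, the deck
involution $\sigma$ is
\begin{equation}\label{eqn:sigma}
(z_1,w_1)\mapsto(2\Phi_{w_1}-z_1,\,-w_1),\qquad
(z_j,w_j)\mapsto(z_j-2\Phi_{w_j},\,w_j)\quad(j\ge2).
\end{equation}
Let $E_t=\C^{2g}_{(x,y)}\cup\C^{2g}_{(z,w)}/\sigma$ be the space glued by \eqref{eqn:glue}, and let
$E$ be the total space of the family $(E_t)_{t\in\C}$. For $g=1$ formula \eqref{eqn:glue} reads
$x=w^{-2}$, $y=-2w^{-3}-tw/2-w^2/2+zw^3/2$, and $E_t$ is Okamoto's space
\cite[Theorem 1.1]{IO}.

\begin{theorem}\label{thm1}
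For every $g$ the space $E_t$ is a complex symplectic manifold. The function
$K_{\rI}=H_{\rI}-1/w_1$ is a polynomial in $(z,w,t)$, it satisfies
$K_{\rI}\circ\sigma=K_{\rI}+2/w_1$, and
\begin{equation}\label{eqn:Omega}
\sum_j dy_j\wedge dx_j-dH_{\rI}\wedge dt=\sum_j dw_j\wedge dz_j-dK_{\rI}\wedge dt .
\end{equation}
Thus \eqref{eqn:PI} is a polynomial Hamiltonian system on both charts. Its solutions cross
$\{w_1=0\}$ transversally.
\end{theorem}

Canonical changes of variables that regularize a generic pole were studied in general by
Ercolani and Siggia \cite{ES} and Hu and Yan \cite{HY}. Chiba \cite{Chiba2} constructs charts by
weighted blowups and carries this out for $g=2$. The use of the closed formula \eqref{eqn:glue}
is that it controls the poles of all of $h_1,\dots,h_g$.

\par\medskip\noindent
{\bf $\bullet$ Growth in the momenta}. For an entire function $f(x,y)$, possibly vector-valued, put
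\[
\|y\|=\max_j|y_j|^{1/(n-2j)},\qquad
\type_x f=\limsup_{y\to\infty}\frac{\log^+|f(x,y)|}{\|y\|^n}\in[0,\infty].
\]
For $g=1$ the denominator is $|y|^{5/3}$. The type of a vector field or a differential form on
$E_t$ is that of its coefficients in the chart $(x,y)$. Recall that a set is {\sl pluripolar} if a
plurisubharmonic function $\not\equiv-\infty$ equals $-\infty$ on it. Sets of positive measure
in $\C^g$, or in $\mathbb{R}^g$, are not pluripolar. Our main result is the following.

\begin{theorem}\label{thm2}
There are constants $\kappa_g>0$, depending only on $g$, with
\[
\kappa_1=\frac{3\,\Gamma(1/3)^3}{10\pi}=1.8359\ldots,
\]
for which the following holds. Let $\dot x=X(x,y,t)$, $\dot y=Y(x,y,t)$ be a system whose
right-hand side is entire, and is again entire in the variables $(z,w,t)$. Suppose that
\[
\{x\in\C^g:\ \type_x\,(X,Y)(\,\cdot\,,\,\cdot\,,t)<\kappa_g\}
\]
is not pluripolar, for every $t$ in a set with an accumulation point in $\C$. Then the system
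is \eqref{eqn:PI}.
\end{theorem}

It follows from a Liouville theorem on a single fiber.

\begin{theorem}\label{thm3}
Let $f$ be a holomorphic function or a holomorphic vector field on $E_t$ such that
$\{x:\type_xf<\kappa_g\}$ is not pluripolar. Then $f$ is constant in the first case and zero
in the second.
\end{theorem}

To deduce Theorem \ref{thm2}, subtract \eqref{eqn:PI} from the given system. By Theorem
\ref{thm1} the difference is a holomorphic vector field on $E$ tangent to the fibers. Subtracting
a polynomial does not change the type. So the difference vanishes on $E_t$ for a set of $t$ with an
accumulation point, and hence identically. In the same way, if $H$ and $K$ are entire,
$H=K+1/w_1$, and $H$ satisfies the growth condition of Theorem \ref{thm2}, then $H-H_{\rI}$
depends on $t$ alone. The case where $g=1$ and $H$ is polynomial in $(x,y)$ is
\cite[Theorem 1.2]{IO}.

The next theorem shows that the exponent $n$ is optimal for every $g$. It also shows that for
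$g=1$ the condition $\type_x<\kappa_1$ cannot be weakened to $\type_x\le\kappa_1$.

\begin{theorem}\label{thm4}
There are finite constants $\kappa_g^+$, with $\kappa_1^+=\kappa_1$, for which the following holds.
For every $t_0$ there is a holomorphic function $s$ on $E$, nonconstant on $E_{t_0}$, such that $s$
and its first derivatives in $(x,y)$ have type at most $\kappa_g^+$ for all $x$ and $t$. Hence
$H_{\rI}+s$ and $K_{\rI}+s$ define a holomorphic Hamiltonian system on $E$, other than
\eqref{eqn:PI}, of type at most $\kappa_g^+$.
\end{theorem}

On Okamoto's space the possible types in fact form a discrete set.

\begin{theorem}\label{thm5}
Let $g=1$, and let $f$ be a nonconstant holomorphic function or a nonzero holomorphic vector
field on $E_t$. Then $\type_xf$ equals $\sup_x\type_xf$ outside a polar set. This supremum is
either $\infty$ or $\kappa_1\sqrt{l^2+lm+m^2}$ with $(l,m)\in\Z^2\setminus\{0\}$.
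\end{theorem}

For algebraic functions on Okamoto's spaces, see also Saito, Takebe and Terajima
\cite[Proposition 1.3]{STT}. The closest transcendental result is Ueda's theorem \cite{Ueda}: near
a compact curve of finite Ueda type $k$ in a surface, a plurisubharmonic function of growth
$o(\mathrm{dist}^{-a})$ with $a<k$ is constant. It concerns surfaces, requires a bound all around
the curve, and stops short of the critical exponent. Our method is to show that $E_t$ looks like
$(\C^\times)^{2g}$ near infinity, so that growth rates are read off from the characters of a torus.
A formal counterpart of this degeneration is Arinkin's description \cite{Arinkin} of connections
with a small parameter by rank one connections on spectral curves.

Two questions are left open for $g\ge2$. We do not determine the largest admissible $\kappa_g$.
Nor do we construct charts for the nongeneric Laurent solutions listed in \cite{Chiba2}; the
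uniqueness theorem needs no condition along them.

Theorem \ref{thm1} is proved in \S\ref{sec:chart}. The degeneration is set up in
\S\ref{sec:torus} and used in \S\ref{sec:hol} to prove Theorems \ref{thm3} and \ref{thm5}.
Theorem \ref{thm4} is proved in \S\ref{sec:stokes}.

\section{Construction of the Orbifold Chart}\label{sec:chart}

Define polynomials $R$ and $W$ in $\lambda$ by $R=Q+h=V^2+UW$. We have
\[
Q=4\lambda^{2g+1}+O(\lambda^{2g-1}),\qquad \partial_tQ=2\lambda^g,\qquad
W=4\lambda^{g+1}+4x_1\lambda^g+O(\lambda^{g-1}).
\]
Where $U$ has distinct roots $\lambda_1,\dots,\lambda_g$, put $\mu_i=V(\lambda_i)$.

\begin{lemma}\label{lem:lax}
We have $\sum_j y_j\,\delta x_j=\sum_i\mu_i\,\delta\lambda_i$. Along solutions of \eqref{eqn:PI},
\begin{equation}\label{eqn:lax}
\dot U=-V,\qquad \dot V=\tfrac12W-2(\lambda+2x_1)U,\qquad \dot W=2+4(\lambda+2x_1)V .
\end{equation}
\end{lemma}
{\it Proof}. Expanding $V/U$ at infinity gives $y_j=\sum_i\mu_i\lambda_i^{g-j}/U'(\lambda_i)$.
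Also $U'(\lambda_i)\,\delta\lambda_i=\sum_j\lambda_i^{g-j}\delta x_j$. This proves the first claim.

From $R(\lambda_i)=\mu_i^2$ we get
$(\delta h)(\lambda_i)=2\mu_i\,\delta\mu_i-R'(\lambda_i)\,\delta\lambda_i$, and Lagrange
interpolation gives $\delta h_1=\sum_i(\delta h)(\lambda_i)/U'(\lambda_i)$. So \eqref{eqn:PI} reads
\[
\dot\lambda_i=\frac{\mu_i}{U'(\lambda_i)},\qquad \dot\mu_i=\frac{R'(\lambda_i)}{2U'(\lambda_i)} .
\]
This says that the first two equations of \eqref{eqn:lax} hold at each $\lambda_i$. They hold
identically, because both sides have degree less than $g$. They imply
$\dot R=U\{\dot W-4(\lambda+2x_1)V\}$. Since $\dot R=2\lambda^g+O(\lambda^{g-1})$, the third
equation follows. \qed

For later use we replace the term $\delta w_1/w_1$ of \eqref{eqn:glue} by
$\hbar\,\delta w_1/w_1$, with a parameter $\hbar\in\C$. This does not affect \eqref{eqn:sigma}.
The Jacobian of $w\mapsto x$ is $-2w_1^{-2g-1}$. Hence $y$ and $z$ are affine functions of each
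other, with coefficients polynomial in $w$, $w_1^{-1}$, $\hbar$ and the $t_j$. Put
\[
P(\lambda)=\lambda^{g-1}+w_2\lambda^{g-2}+\dots+w_g,\qquad\text{so that}\quad
w_1^2U=w_1^2\lambda^g-P .
\]

\begin{lemma}\label{lem:pole}
The coefficients of $h^*=h-2\hbar P/w_1$ are polynomials in $z$, $w$, $\hbar$ and
$t_1,\dots,t_g$.
\end{lemma}
{\it Proof}. It suffices to show that $h^*$ is holomorphic near a point of $\{w_1=0\}$ at which $P$
has simple roots. By \eqref{eqn:omega} one root of $U$ is $\lambda_1=\omega^{-2}$. The other roots
are holomorphic in $w$, and $\tilde U=\prod_{i\ge2}(\lambda-\lambda_i)$ equals $P+O(w_1^2)$. So
$(\omega,\lambda_2,\dots,\lambda_g)$ are local coordinates on $\C^g_w$.

The functions $\Theta(-1/\omega)-\Phi$ and $\log(\omega/w_1)$ are holomorphic. By Lemma
\ref{lem:lax} the gluing therefore takes the form
\[
\mu_1\,\delta\lambda_1=\delta\,\Theta(-1/\omega)+\hbar\frac{\delta\omega}{\omega}-\zeta\,\delta\omega,
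\quad\text{that is,}\quad
\mu_1=\theta(-1/\omega)-\frac{\hbar\omega^2}{2}+\frac{\zeta\omega^3}{2},
\]
where $z\mapsto(\zeta,\mu_2,\dots,\mu_g)$ is an invertible affine map which is holomorphic in $w$
across $w_1=0$.

Let $\tilde h$ be the polynomial of degree less than $g-1$ with
$\tilde h(\lambda_i)=\mu_i^2-Q(\lambda_i)$ for $i\ge2$. Its coefficients are holomorphic. We have
$\theta(-1/\omega)=-2\omega^{-2g-1}(1+O(\omega^4))$ and $\theta^2-Q=O(\lambda^{g-1})$. Hence
\begin{equation}\label{eqn:h}
h=\tilde h+h_1\tilde U,\qquad
h_1=\frac{\mu_1^2-Q(\lambda_1)-\tilde h(\lambda_1)}{\tilde U(\lambda_1)}
=\frac{2\hbar}{\omega}-2\zeta+c+O(\omega),
\end{equation}
where $c$ depends only on $t_1,\dots,t_g$. Since $1/\omega=1/w_1+O(w_1)$, the lemma follows. \qed

\noindent{\it Proof of Theorem \ref{thm1}}. We have $\Phi_{w_1}=4w_1^{-n-1}(1+O(w_1^2))$. By
\eqref{eqn:sigma}, if a sequence in $\{w_1\ne0\}$ converges to a point of $\{w_1=0\}$, then its
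image under $\sigma$ tends to infinity. So does its image in $\C^{2g}_{(x,y)}$. Hence $E_t$ is a
Hausdorff complex manifold and $\C^{2g}_{(z,w)}\to E_t$ is locally biholomorphic. The same holds
when $\hbar$ and the $t_j$ vary.

The leading coefficient of $h^*$ at $\hbar=1$ is $2K_{\rI}$, so $K_{\rI}$ is a polynomial. The
formula for $K_{\rI}\circ\sigma$ follows from $H_{\rI}\circ\sigma=H_{\rI}$. Since
$\Phi_t=-1/w_1$, formula \eqref{eqn:glue} gives
\[
\sum_j y_j\,dx_j-H_{\rI}\,dt=d(\Phi+\log w_1)-\sum_j z_j\,dw_j-K_{\rI}\,dt,
\]
and \eqref{eqn:Omega} follows. Finally, at the points considered in Lemma \ref{lem:pole},
\[
\dot x_1=\sum_i\frac{\mu_i}{U'(\lambda_i)}=-2w_1^{-3}(1+O(w_1)).
\]
Thus $\dot w_1=1$ on a dense subset of $\{w_1=0\}$, and hence on all of it. \qed

\section{Degeneration to an Algebraic Torus}\label{sec:torus}

In this section and the next, $t$ is fixed. We identify a polynomial
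$b=\sum_{j=1}^g b_j\lambda^{g-j}$ with the vector $(b_j)\in\C^g$. The formulas of
\S\ref{sec:chart} that define $h$, $h^*$ and the gluing are homogeneous for the following weights
(with $j\ge2$ for $w_j$ and $z_j$):
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
x_j&y_j&t_j&\hbar&h_j&w_1&z_1&w_j&z_j\\ \hline
2j&n-2j&n+1-2j&n&n-1+2j&-1&n+1&2j-2&n+2-2j
\end{array}
\]
For $\ve\in\C$ let $\E_\ve$ be the manifold glued with the parameters
\[
\hbar=\ve^n\qquad\text{and}\qquad \ve^{n+1-2j}t_j\ \text{ in place of }t_j,
\]
and let $\E$ be the total space of this family. For $\ve\ne0$ we identify $E_t$ with $\E_\ve$ by
multiplying each coordinate of weight $k$ by $\ve^k$. On $\E_0$ we have $Q=4\lambda^{2g+1}$, and
$h=h^*$ is holomorphic.

Let $B\subset\C^g$ be the set of $b$ such that $b(0)\ne0$ and $4\lambda^{2g+1}+b$ has simple roots.
For $b\in B$ let $\mathcal{C}_b$ be the compact curve $\mu^2=4\lambda^{2g+1}+b(\lambda)$ of genus
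$g$. Let $J_b=\C^g_u/\Lambda_b$ be its Jacobian, where $\Lambda_b$ is the period lattice of
$(\lambda^{g-j}d\lambda/\mu)_{j=1}^g$.

We delete from $\E_0$ the points where $h\notin B$. We also delete the points of $\{w_1=0\}$ where
$P$ has a multiple root or shares a root with $4\lambda^{2g+1}+h$. The deleted set is closed, and we
keep the names $\E_0$ and $\E$ for what remains.

\begin{lemma}\label{lem:jac}
The map $h:\E_0\to B$ is a submersion. The Abel map
\[
u_j=\sum_{i=1}^g\int_\infty^{(\lambda_i,\mu_i)}\frac{\lambda^{g-j}d\lambda}{\mu}
\]
embeds $\E_0$ as an open subset of the family $(J_b)_{b\in B}$. It maps $h^{-1}(b)$ onto
$J_b\setminus Z_b$, where $Z_b$ is an analytic set of codimension at least two.
\end{lemma}
{\it Proof}. In the first chart the fiber is the set of $(U,V)$ such that $U$ divides
$4\lambda^{2g+1}+b-V^2$. By Mumford \cite[Ch.~IIIa, \S\S1--2]{Mumford}, the Abel map is an
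isomorphism of this set onto the complement of the theta divisor. Here the theta divisor consists of
the classes of $D-(g-1)\infty$ with $D$ effective of degree $g-1$. We have
$\delta h\equiv2V\delta V+W\delta U$ modulo $U$, and $U,V,W$ have no common root because $R$ has
simple roots. So $h$ is a submersion there.

At a point with $w_1=0$ we have $\mu_i\ne0$ for $i\ge2$. By \eqref{eqn:h} the derivative of $h$ with
respect to $(\zeta,\mu_2,\dots,\mu_g)$ is invertible. So $h$ is a submersion, and
$(\omega,\lambda_2,\dots,\lambda_g)$ are coordinates on the fiber. They are also coordinates on the
$g$-th symmetric power of $\mathcal{C}_b$ at $\infty+D$, where $D=\sum_{i\ge2}(\lambda_i,\mu_i)$.

By \eqref{eqn:h} again, the points of the fiber with $w_1=0$ correspond bijectively to the divisors
$D$ with distinct finite $\lambda_i$ and nonzero $\mu_i$. For such $D$ the divisor $\infty+D$ is
nonspecial. So it is alone in its class, and the Abel map is locally biholomorphic at it. The set
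$Z_b$ is the image of the remaining effective divisors of degree $g-1$, which form a compact variety
of dimension $g-2$ (empty if $g=1$). \qed

Let $\N\to\E$ be the principal $\C^g$-bundle with fiber coordinate $\eta$ over the first chart and
fiber coordinate $\eta^*=\eta-2P/w_1$ near $\{w_1=0\}$. By Lemma \ref{lem:pole},
\[
b=h-\hbar\eta=h^*-\hbar\eta^*
\]
is holomorphic on $\N$. The map $\pi=(\ve,b):\N\to\C\times\C^g$ is a submersion; this is clear for
$\ve\ne0$ and follows from Lemma \ref{lem:jac} for $\ve=0$. For $\ve\ne0$ each fiber of $\pi$ projects
isomorphically onto $\E_\ve=E_t$. Translation of $\eta$ by $c\in\C^g$, written $a\mapsto a+c$, maps
the fiber over $(\ve,b)$ to the fiber over $(\ve,b-\hbar c)$.

We now identify the fibers $G_b^\circ=\pi^{-1}(0,b)$. The group in the next lemma is the universal
vector extension of $J_b$, whose analytic structure is familiar from Serre's example of a
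nonaffine Stein variety.

\begin{lemma}\label{lem:torus}
For $b\in B$ there is an extension of complex Lie groups $0\to\C^g\to G_b\to J_b\to0$ whose part over
$J_b\setminus Z_b$ is the principal bundle $G_b^\circ$. The group $G_b$ is isomorphic to
$(\C^\times)^{2g}$. Its characters $e_\gamma$ are indexed by $\gamma\in\Lambda_b$ in such a way that
\[
e_\gamma(a+c)=e^{\gamma\cdot c/2}\,e_\gamma(a)\qquad(a\in G_b,\ c\in\C^g).
\]
\end{lemma}
{\it Proof}. Write $\tilde U=\sum_j\tilde U_j\lambda^{g-j}$. On $h^{-1}(b)$, near $w_1=0$,
\[
\sum_j\tilde U_j\,du_j=\frac{\tilde U(\lambda_1)\,d\lambda_1}{\mu_1}=(1+O(\omega))\,d\omega .
\]
Hence $\nabla_uw_1=P$ along $\{w_1=0\}$. Let $\vartheta(u)$ be the translate of Riemann's theta
function that vanishes, to first order, on the theta divisor. Then $\nabla_u\log\vartheta-P/w_1$ is
holomorphic near $\{w_1=0\}$. So $v=\eta-2\nabla_u\log\vartheta$ is a fiber coordinate over the whole
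preimage of $J_b\setminus Z_b$ in $\C^g_u$.

Change $u$ linearly so that $\Lambda_b=\Z^g+\tau\Z^g$ with $\tau$ a Riemann matrix, and change $v$
contragrediently. By the quasi-periodicity of $\vartheta$, the space $G_b^\circ$ is the part over
$J_b\setminus Z_b$ of
\[
G_b=\C^{2g}_{(u,v)}\big/\{(m+\tau m',\,4\pi i\,m'):m,m'\in\Z^g\}.
\]
This lattice is generated by a complex basis of $\C^{2g}$, so $G_b\cong(\C^\times)^{2g}$. The
characters are $\exp\{2\pi i\,k\cdot u+\frac12(l-\tau k)\cdot v\}$ with $k,l\in\Z^g$. \qed

Fix a Hermitian metric on $\N$ that is invariant under the translations. Let $\alpha$ be a
holomorphic form on $E_t$ of degree $0$, $1$ or $2$. We regard it as a form on every fiber of $\pi$
with $\ve>0$. Its pointwise norm $|\alpha|$ is then invariant under the translations. For a compact
set $\K\subset\N$ put
\[
M_\K(\ve,b)=\max\{|\alpha(a)|:a\in\K,\ \pi(a)=(\ve,b)\},
\]
with the value $0$ if there is no such point. This is upper semicontinuous in $b$.

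Over the first chart a fiber of $\pi$ is the graph $\eta=(h-b)/\hbar$, and similarly over the second.
Let $|\alpha|_0$ denote the largest modulus of the coefficients of $\alpha$ in the unscaled
coordinates of one of the charts. On any compact subset of $\N$ lying over that chart, we therefore have
\begin{equation}\label{eqn:norms}
\ve^{C}|\alpha|_0\le|\alpha|\le\ve^{-C}|\alpha|_0\qquad\text{for small }\ve>0 .
\end{equation}
Here and below $C$ denotes positive constants independent of $\ve$.

The first part of the next lemma compensates for the missing sets $Z_b$.

\begin{lemma}\label{lem:compare}
{\rm(1)} Let $B_1\subset B$ be a closed ball. There is a compact set $\K\subset\N$, whose interior
meets $G_b^\circ$ for all $b\in B_1$, such that for every compact $\K'\subset\N$ there is $C$ with
\begin{equation}\label{eqn:disc}
M_{\K'}(\ve,b)\le C\max_{|c|\le C}M_\K(\ve,b+\hbar c)\qquad(b\in B_1,\ 0<\ve<1/C).
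\end{equation}
We call $\K$ a test set for $B_1$.

{\rm(2)} Let $b_0\in B$, and let $\K,\U\subset\N$ be compact sets such that the interior of $\U$
meets $G_{b_0}^\circ$. There are a compact set $\K'\supset\U$ and constants $C$ and $q_0\in(0,1)$
such that
\begin{equation}\label{eqn:three}
M_\K\le C\,M_\U^{q_0}M_{\K'}^{1-q_0}\qquad\text{for }(\ve,b)\text{ near }(0,b_0),\ \ve>0 .
\end{equation}
In both parts the constants do not depend on $\alpha$.
\end{lemma}
{\it Proof}. (1) We first find a compact set $O\subset\E_0$ such that, for $b\in B_1$, every point of
$J_b\setminus Z_b$ is the center of a small affine disc in $J_b\setminus Z_b$ with boundary in $O$.
The family $(J_b)_{b\in B_1}$ is compact, so we may work near one point $u\in J_b$. The case
$u\notin Z_b$ is trivial. If $u\in Z_b$, take a small closed affine ball of complex dimension two,
centered at $u$, that meets $Z_b$ only at $u$. For $(b',u')$ near $(b,u)$, the translate of this ball
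centered at $u'$ has its boundary in a fixed compact subset of $\E_0$. So it meets $Z_{b'}$ in a
finite set. If $u'\notin Z_{b'}$, a generic line through $u'$ cuts out the required disc.

Choose $\K$ so that the projection of its interior contains $O$. Let $a\in\K'\cap G_b^\circ$ with
$b\in B_1$. Lift a disc as above to a disc in $G_b^\circ$ centered at $a$, keeping $v$ constant.
By Siu's theorem that a Stein subvariety has a Stein neighborhood \cite{Siu}, a slightly larger open
disc has a Stein neighborhood in $\N$. On this neighborhood the coordinate vector fields of
$\C\times\C^g$ have holomorphic lifts, and a frame of $\ker d\pi$ along the disc extends to sections
of $\ker d\pi$.

The flows of all these vector fields move the closed disc into nearby discs. Each of them lies in a
fiber of $\pi$, and their centers fill a neighborhood of $a$. Their boundaries lie in
$\K+\{|c|\le C\}$. The maximum principle, applied to the coefficients of $\alpha$ in the extended
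frame, bounds $|\alpha|$ near $a$ by the right-hand side of \eqref{eqn:disc}. Finitely many such
neighborhoods cover $\K'\cap\pi^{-1}([0,1/C]\times B_1)$ when $C$ is large.

(2) The manifold $G_{b_0}^\circ$ is connected. Join each point of $\K\cap G_{b_0}^\circ$ to the interior
of $\U$ by a chain of small coordinate balls, each contained in a chart of $\N$ in which $\pi$ is a
projection. Finitely many chains suffice. Apply Hadamard's three-ball inequality along these chains in
the nearby fibers, and let $\K'$ contain all the balls used. \qed

\section{Holomorphic Functions and Vector Fields}\label{sec:hol}

We define the {\sl indicator} of $\alpha$ by
\[
\phi_\alpha(b)=\sup_{\K}\ \limsup_{\ve\downarrow0,\ b'\to b}\ \hbar\log M_\K(\ve,b')
\in[-\infty,\infty]\qquad(b\in B),
\]
where $\K$ runs over the compact subsets of $\N$. By \eqref{eqn:disc}, a test set for $B_1$ attains
the supremum throughout the interior of $B_1$. So $\phi_\alpha$ is upper semicontinuous.

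Give $\ve$ weight $1$ and $\eta_j$ weight $2j-1$. The weighted scalings are then automorphisms of $\N$
that commute with the projection to $E_t$. Together with Cauchy's estimates in the fibers of $\pi$,
this gives
\begin{equation}\label{eqn:basic}
\phi_\alpha\bigl((r^{n-1+2j}b_j)_j\bigr)=r^n\phi_\alpha(b)\quad(r>0),\qquad
\phi_{d\alpha}\le\phi_\alpha .
\end{equation}

Let $S\subset B$ be the circle of constant polynomials of modulus one, and put
$\kappa(\alpha)=\max_S\phi_\alpha$. Fix $x,y_2,\dots,y_g$, let $y_1\to\infty$, and take
$\ve=|y_1|^{-1/(n-2)}$ and $\eta=0$. The resulting points stay in a compact subset of $\N$. At their
limit points $U=\lambda^g$ and $V$ is a constant of modulus one, so $b\in S$. By \eqref{eqn:norms},
\begin{equation}\label{eqn:line}
\limsup_{y_1\to\infty}\ |y_1|^{-n/(n-2)}\log|\alpha(x,y)|_0\le\kappa(\alpha).
\end{equation}
Liouville's theorem in the variable $y_1$ now shows that
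\begin{equation}\label{eqn:nonneg}
\kappa(\alpha)\ge0\qquad\text{if }\alpha\ne0 .
\end{equation}

The key fact is that the slopes of the indicator are periods. We extract them by touching the graph
from above, as in the theory of viscosity solutions.

\begin{lemma}\label{lem:slope}
Let $\chi$ be a smooth real function near $b_0\in B$ with $\phi_\alpha\le\chi$ and
$\phi_\alpha(b_0)=\chi(b_0)$. Then there is $\gamma\in\Lambda_{b_0}$ such that
\[
d\chi_{b_0}(c)=\tfrac12\operatorname{Re}(\gamma\cdot c)\qquad(c\in\C^g).
\]
If $\alpha$ is an exact form of degree $1$ or $2$, then $\gamma\ne0$.
\end{lemma}
{\it Proof}. After adding $|b-b_0|^2$ to $\chi$, we may assume that $b_0$ is the only point of contact
in a small closed ball $B_0$ around $b_0$. Let $\K$ be a test set for a slightly larger ball. Choose
$\ve_\nu\downarrow0$ along which the upper limit defining $\phi_\alpha(b_0)$ is attained. Let $b_\nu$
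maximize $\hbar_\nu\log M_\K(\ve_\nu,\cdot)-\chi$ on $B_0$. The lower limit of these maxima is
nonnegative. So every limit point of $(b_\nu)$ is a point of contact, and $b_\nu\to b_0$.

Put $M_\nu=M_\K(\ve_\nu,b_\nu)$, and write $d\chi_{b_0}=\operatorname{Re}L$ with $L$ complex linear. By
maximality,
\begin{equation}\label{eqn:doubling}
M_\K(\ve_\nu,b_\nu+\hbar_\nu c)\le M_\nu\exp\{\operatorname{Re}L(c)+o(1)\}
\end{equation}
locally uniformly in $c\in\C^g$. Consider the forms $\alpha/M_\nu$ on the fibers
$\pi^{-1}(\ve_\nu,b_\nu)$. By \eqref{eqn:disc} and \eqref{eqn:doubling} they are uniformly bounded on
compact subsets of $\N$. By Montel's theorem a subsequence converges to a holomorphic form
$\alpha_\infty$ on $G_{b_0}^\circ$. It is nonzero, because each $|\alpha|/M_\nu$ takes the value $1$ on
$\K$. Since $Z_{b_0}$ has codimension at least two, $\alpha_\infty$ extends to $G_{b_0}$.

Let $a\in G_{b_0}^\circ$ be interior to $\K$, and let $c\in\C^g$. If a point of
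$\pi^{-1}(\ve_\nu,b_\nu)$ is close to $a+c$, then its translate by $-c$ lies in $\K$ over
$(\ve_\nu,b_\nu+\hbar_\nu c)$. So \eqref{eqn:doubling} gives
$|\alpha_\infty(a+c)|\le e^{\operatorname{Re}L(c)}$.

Let $f$ be a coefficient of $\alpha_\infty$ in the invariant coframe $du,dv$. The function
$c\mapsto e^{-L(c)}f(a+c)$ is bounded and entire, so $f(a+c)=e^{L(c)}f(a)$. This holds for an open set
of $a$, hence on $G_{b_0}$. Expand $f$ in a Laurent series in the characters $e_\gamma$. By Lemma
\ref{lem:torus}, only a character with $L(c)=\gamma\cdot c/2$ can occur. As $\alpha_\infty\ne0$, such
a $\gamma$ exists.

Suppose that $\gamma=0$ and that $\alpha$ has degree $k=1$ or $2$. Then $\alpha_\infty$ is a nonzero
invariant form on $(\C^\times)^{2g}$, so its integral over some $k$-cycle is nonzero. The complement of
$G_{b_0}^\circ$ has real codimension at least four, so the cycle can be moved into $G_{b_0}^\circ$. Since
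$\pi$ is a submersion, it can then be moved smoothly into the nearby fibers. Thus $\alpha$ has a nonzero
period on $E_t$ and is not exact. \qed

We next pass from a bound over a thin set of positions to a bound for the indicator. We use two
standard facts \cite[Ch.~4]{Klimek}. A countable union of pluripolar sets is pluripolar. The other is the
{\sl two-constants theorem}: if $D$ is a polydisc, $F\subset D$ is not pluripolar and $D'\subset D$ is
compact, then there is $q>0$ such that every plurisubharmonic $\psi\le0$ on $D$ with $\psi\le-1$ on $F$
satisfies $\psi\le-q$ on $D'$.

The first step is crude. It combines Lelong's argument on the order of an entire function in a group of
variables \cite[Ch.~1]{LG} with the presence of the second chart.

\begin{lemma}\label{lem:order}
Suppose that $\log|\alpha(x,y)|_0\le C(1+|y|)^C$ for all $y$ and all $x$ in a compact nonpluripolar set
$F$. Then in both charts the coefficients of $\alpha$ are entire functions of finite order in all $2g$
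variables.
\end{lemma}
{\it Proof}. Let $D'\subset\C^g$ be compact, and let $D$ be a polydisc containing $F$ and $D'$. For large
$m$ and $x\in D$ put
\[
\psi_m(x)=-\log\sup\{r:\ |\alpha(x,y)|_0<e^m\ \text{for }|y|<r\}.
\]
The set $\{|\alpha|_0<e^m\}$ is pseudoconvex, so $\psi_m$ is plurisubharmonic or $\equiv-\infty$. For
large $m$ we have $\psi_m\le0$ on $D$ and $\psi_m\le-(\log m)/(2C)$ on $F$. By the two-constants theorem,
$\psi_m\le-q(\log m)/(2C)$ on $D'$. Thus the coefficients have finite order in $y$, uniformly for $x$ in
any compact set.

By \eqref{eqn:glue}, the coefficients in the second chart then have finite order in $z$, uniformly for $w$
in a closed ball that misses $\{w_1=0\}$. The argument just given extends this to the polydisc
$\max_j|w_j|\le1$.

Now let $|x_1|=\dots=|x_g|=r\ge1$. Then $w$ lies in that polydisc and $|w_1|=r^{-1/2}$. So $z$ and the
Jacobian matrix of the coordinate change are bounded by a polynomial in $r$ and $|y|$. This gives
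$\log|\alpha(x,y)|_0\le C'(r+|y|)^{C'}$, and by the maximum principle the same bound holds for
$\max_j|x_j|\le r$. This settles the first chart. The second follows in the same way from the tori
$|w_1|=\dots=|w_g|=r$. \qed

For $b\in B$ the congruence $(\sum_jy_j\lambda^{j-1})^2\equiv b$ modulo $\lambda^g$ determines
$y\in\C^g$ up to sign. It says that $h=b$ at the point $(0,y)$ of $\E_0$. Put $N(b)=\|y\|^n$. This is a
continuous function on $B$, equal to $1$ on $S$.

\begin{lemma}\label{lem:spread}
Let $0<\kappa<\infty$. If $\{x:\type_x\alpha<\kappa\}$ is not pluripolar, then there is
$\kappa'\in(0,\kappa)$ such that $\phi_\alpha\le\kappa'N$ on $B$.
\end{lemma}
{\it Proof}. The given set is covered by the compact sets
\[
\{x:\ |x|\le m,\ \ \log|\alpha(x,y)|_0\le(\kappa-1/m)\|y\|^n+m\ \text{ for all }y\},
\]
where $m>1/\kappa$ is an integer. One of them, say $F$, is not pluripolar. Let $\kappa'$ be the
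corresponding number $\kappa-1/m$. Fix $b_0\in B$ and $\beta>\kappa'N(b_0)$. We must show that
$\phi_\alpha(b_0)\le\beta$.

{\bf 1.} Take a point of $G_{b_0}^\circ$ with $x=0$ and $\eta=0$. At this point the derivative of $h$ with
respect to $y$ is multiplication by $2V$ modulo $\lambda^g$, which is invertible since $b_0(0)\ne0$. So
$(x,\eta,\ve,b)$ are local coordinates on $\N$. For a small $r_1>0$ and $k=1,2$ put
\[
\U_k=\{|x_j|\le(kr_1)^{2j},\ \ |\eta|\le r_1,\ \ |\ve|\le r_1,\ \ |b-b_0|\le r_1\}.
\]
Let $\K$ be a test set for the ball $|b-b_0|\le r_1$. Apply Lemma \ref{lem:compare}(2) to $\K$ and
$\U_1$, and enlarge $\K'$ so that it contains $\U_2$. Choose $r<r_1/3$ so that, on the ball
$|b-b_0|\le3r$, we have $\kappa'N<\beta$ and \eqref{eqn:three} holds for small $\ve$.

For a fixed small $\ve>0$, replace $\alpha$ by $e^{-\beta/\hbar}\alpha$ and put
\[
m(s)=\log^+\max_{|b-b_0|\le s}M_\K(\ve,b).
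\]
By Lemma \ref{lem:order} and \eqref{eqn:norms} we have $m(3r)\le\ve^{-C}$.

{\bf 2.} Let $|b-b_0|\le s\le2r$ and $|\eta|\le r_1$. Let $\psi(x)$ be the logarithm of the largest modulus
of the coefficients of $\alpha$ in the fiber coordinates $(x,\eta)$. It is plurisubharmonic. By
\eqref{eqn:disc}, both $\psi$ on the polydisc $|x_j|\le(2r_1)^{2j}$ and $\log M_{\K'}(\ve,b)$ are at most
\[
\ell=C+m(s+C\hbar).
\]
Put $F_\ve=\{(\ve^{2j}x_j)_j:x\in F\}$. A point with $x\in F_\ve$ corresponds to a point of $E_t$ whose
position lies in $F$ and whose momentum satisfies $\hbar\|y\|^n=N(b)+o(1)$, uniformly as $\ve\to0$. By
\eqref{eqn:norms} and $\kappa'N<\beta$, we get $\psi\le0$ on $F_\ve$ for small $\ve$.

The two-constants theorem in the unscaled variable gives $\psi\le(1-q_1)\ell$ for $|x_j|\le\ve^{2j}$, with
$q_1>0$ independent of $\ve$. The maximum of $\psi$ on $|x_j|\le\varrho^{2j}$ is a convex function of
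$\log\varrho$. Interpolating between $\varrho=\ve$ and $\varrho=2r_1$, we find
\[
\psi\le\Bigl(1-\frac{q_1\log2}{\log(2r_1/\ve)}\Bigr)\ell\qquad\text{for }|x_j|\le r_1^{2j}.
\]
This bounds $M_{\U_1}(\ve,b)$. Inserting the bound into \eqref{eqn:three}, we obtain
\[
m(s)\le C+(1-q)\,m(s+C\hbar)\quad(s\le2r),\qquad q=\frac1{C\log(1/\ve)} .
\]

{\bf 3.} Iterate this inequality $k=\lfloor r/(C\hbar)\rfloor$ times, starting from $s=r$. The result is
\[
m(r)\le C/q+e^{-qk}\ve^{-C}.
\]
Since $qk$ is of order $\ve^{-n}/\log(1/\ve)$, the last term tends to zero. Hence $\hbar\,m(r)\to0$. For
the original form $\alpha$ this says that $\phi_\alpha(b_0)\le\beta$. \qed

We can now define $\kappa_g$ for $g\ge2$. Choose $r>0$ such that the closed $r$-neighborhood of $S$ lies
in $B$. On this compact set let $N_0$ be the maximum of $N$, and let $2p>0$ be the least Euclidean length
of a nonzero vector of $\Lambda_b$. Put $\kappa_g=pr/(2N_0)$.

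\begin{lemma}\label{lem:exact}
Let $\alpha$ be an exact holomorphic form of degree $1$ or $2$ on $E_t$. If $\phi_\alpha\le\kappa'N$ for
some $\kappa'\in(0,\kappa_g)$, then $\alpha=0$.
\end{lemma}
{\it Proof}. Suppose that $\alpha\ne0$. First let $g\ge2$. By \eqref{eqn:nonneg} there is $b^*\in S$ with
$\phi_\alpha(b^*)\ge0$. The function $\phi_\alpha(b)-p|b-b^*|^2/(2r)$ is nonnegative at $b^*$. It is
negative on the sphere $|b-b^*|=r$, since $\kappa'N_0<pr/2$. So its maximum over the ball is attained at
an interior point $b_0$. There $\phi_\alpha$ is touched from above by a quadratic function whose gradient
has length $p|b_0-b^*|/r<p$. This contradicts Lemma \ref{lem:slope}.

Now let $g=1$, and for the moment let $\alpha$ be any nonzero form with $\kappa(\alpha)<\infty$. By
\eqref{eqn:basic}, the function $\chi=\kappa(\alpha)|b|^{5/6}$ touches $\phi_\alpha$ from above at a point
$b_0\in S$. Lemma \ref{lem:slope} and \eqref{eqn:nonneg} give $\frac56\kappa(\alpha)=\frac12|\gamma|$ with
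$\gamma\in\Lambda_{b_0}$. For $|b_0|=1$ the periods of $d\lambda/\sqrt{4\lambda^3+b_0}$ form a hexagonal
lattice whose shortest vectors have length
\[
2\int_{4^{-1/3}}^\infty\frac{d\lambda}{\sqrt{4\lambda^3-1}}=\frac{\Gamma(1/3)^3}{2\pi}=\frac53\,\kappa_1 .
\]
Therefore
\begin{equation}\label{eqn:spectrum}
\kappa(\alpha)=\kappa_1\sqrt{l^2+lm+m^2}\qquad\text{for some }l,m\in\Z .
\end{equation}
If $\alpha$ is exact, then $(l,m)\ne(0,0)$. This contradicts $\kappa(\alpha)\le\kappa'<\kappa_1$. \qed

\noindent{\it Proof of Theorem \ref{thm3}}. Let $f$ be a function. Lemma \ref{lem:spread} and
\eqref{eqn:basic} give $\phi_{df}\le\kappa'N$ with $\kappa'<\kappa_g$. So $df=0$ by Lemma \ref{lem:exact}.

Let $f$ be a vector field, and let $\alpha$ be its contraction with the symplectic form. Then $\alpha$ has
the same type as $f$, so $\phi_{d\alpha}\le\phi_\alpha\le\kappa'N$ with $\kappa'<\kappa_g$. Lemma
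\ref{lem:exact} gives $d\alpha=0$. Hence $\alpha$ has a primitive on each of the two copies of $\C^{2g}$.
These differ by a constant on the connected set $\{w_1\ne0\}$, so $\alpha$ is exact on $E_t$. A second
application of Lemma \ref{lem:exact} gives $\alpha=0$. \qed

\noindent{\it Proof of Theorem \ref{thm5}}. Let $\alpha$ be the function $f$, or the $1$-form attached to
the vector field $f$. By \eqref{eqn:line} and \eqref{eqn:nonneg}, $\type_xf\le\kappa(\alpha)$ for all $x$.
By Lemma \ref{lem:spread}, the set $\{x:\type_xf<\kappa\}$ is polar for every rational
$\kappa\in(0,\kappa(\alpha))$. So $\type_xf=\kappa(\alpha)$ outside a polar set. If this number is finite, it
is given by \eqref{eqn:spectrum}. It is nonzero by Theorem \ref{thm3}. \qed

\section{Stokes Multipliers}\label{sec:stokes}

We prove Theorem \ref{thm4} with the Stokes data of the linear problem behind \eqref{eqn:PI}. Their
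construction and their constancy in $t$ are classical \cite{FIKN,JMU}; we go through the argument because
we need bounds that are uniform in the parameters. Equations \eqref{eqn:lax} are the compatibility
condition of
\[
\partial_\lambda\Psi=A\Psi,\quad \partial_t\Psi=A_1\Psi,\qquad
A=\begin{pmatrix}V&U\\W&-V\end{pmatrix},\quad
A_1=\begin{pmatrix}0&1/2\\2(\lambda+2x_1)&0\end{pmatrix}.
\]
Put $\lambda=\xi^2$ and $\rho=\max_j\{1,\,|x_j|^{1/(2j)},\,\|y\|,\,|t_j|^{1/(n+1-2j)}\}$, and let
\[
T=\begin{pmatrix}\xi^{-1/2}&\xi^{-1/2}\\2\xi^{1/2}&-2\xi^{1/2}\end{pmatrix},\qquad
\Sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
In this section $C$ and $m_0\ge2$ denote large constants that depend only on $g$.

Let $|\xi|\ge m_0\rho$. By homogeneity, $T^{-1}AT=2\xi^{2g+1}\{\Sigma_3+O(\rho/\xi)\}$. So a holomorphic
matrix $I+O(\rho/\xi)$ conjugates $T^{-1}AT$ to $\sqrt R\,\Sigma_3$. From $R-\theta^2=O(\lambda^{g-1})$
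and homogeneity we get $2\xi\sqrt R=\Theta'(\xi)+O(\rho^{n+1}\xi^{-2})$. The term
$-T^{-1}\partial_\xi T=\Sigma_1/(2\xi)$ is removed by the further gauge transformation
$I-\xi^{-n}\Sigma_3\Sigma_1/16$. Altogether, a substitution $\Psi=T\{I+O(\rho/\xi)\}\hat\Psi$ gives
\[
\partial_\xi\hat\Psi=\{\Theta'(\xi)\Sigma_3+O(\rho^{n+1}\xi^{-2})\}\hat\Psi .
\]

For $k=0,\dots,n$ the function $(-1)^k\operatorname{Re}\Theta$ is positive and increasing on the ray
$\arg\xi=\pi k/n$, $|\xi|\ge m_0\rho$. Let $\mathbf{e}_k$ be the standard basis vector with
$\Sigma_3\mathbf{e}_k=-(-1)^k\mathbf{e}_k$. The Volterra integral equation from infinity along this ray
has a unique bounded solution, which yields a solution
\begin{equation}\label{eqn:sub}
\Psi_k=T\{\mathbf{e}_k+O(1/\xi)\}\,e^{-(-1)^k\Theta}
\end{equation}
of $\partial_\lambda\Psi=A\Psi$, entire in $(\lambda,x,y,t)$. Gronwall's inequality gives, on the same ray,
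\begin{equation}\label{eqn:outer}
\log|\Psi_k|\le-|\operatorname{Re}\Theta|+C\rho^n/m+C\log(m\rho)
\qquad\text{at }|\xi|=m\rho,\ \ m\ge m_0 .
\end{equation}
By the classical theory of irregular singular points \cite[Ch.~1]{FIKN}, for fixed parameters
\eqref{eqn:sub} remains valid in the closed sector $|\arg\xi-\pi k/n|\le\pi/n$. Put
\[
s_{jk}(x,y,t)=\det(\Psi_j,\Psi_k)\qquad(0\le j,k\le n).
\]
These entire functions do not depend on $\lambda$, since $A$ is traceless.

\begin{lemma}\label{lem:stokes}
Each $s_{jk}$ extends holomorphically to $E$. For every $t$, at least one of them is nonconstant on $E_t$.
\end{lemma}
{\it Proof}. Along a solution of \eqref{eqn:PI}, the vector $\dot\Psi_k-A_1\Psi_k$ solves the
$\lambda$-equation and decays on the $k$-th ray. So it equals $c(t)\Psi_k$. We have
$T^{-1}A_1T=\xi\Sigma_3+O(1/\xi)$ and $\partial_t\Theta=\xi$. Comparing the $\mathbf{e}_k$-components in
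\eqref{eqn:sub} gives $c(t)=0$. As $A_1$ is traceless, $s_{jk}$ is a first integral.

By Theorem \ref{thm1}, the flow for a small nonzero time carries a neighborhood of any point of
$\{w_1=0\}$ into the first chart. Composing $s_{jk}$ with this flow gives the extension.

Suppose that all $s_{jk}$ take the same values at $(x,y,t)$ and at $(x^\sharp,y^\sharp,t)$. Since
$s_{k,k+1}=\pm4$, the two families of vectors $\Psi_k$ and $\Psi_k^\sharp$ satisfy the same linear
relations. So the entire matrix function
\[
\Pi(\lambda)=(\Psi_k^\sharp,\Psi_{k+1}^\sharp)(\Psi_k,\Psi_{k+1})^{-1}
\]
is independent of $k$. By \eqref{eqn:sub} it equals $T\{I+O(1/\xi)\}T^{-1}$ in $n$ sectors that cover the
$\lambda$-plane. Thus it is bounded, its diagonal entries tend to $1$, and its upper right entry tends to
$0$. Hence $\Pi$ is a constant lower unipotent matrix. Then $A^\sharp=\Pi A\Pi^{-1}$ gives $U^\sharp=U$,
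that is, $x^\sharp=x$. \qed

\begin{lemma}\label{lem:growth}
We have $\log|s_{jk}|\le C\rho^n$. If $g=1$, then $\type_xs_{jk}\le3$ for all $x$ and $t$.
\end{lemma}
{\it Proof}. For $|\lambda|\le(m_0\rho)^2$ the entries $V$, $\rho U$ and $W/\rho$ of
$\operatorname{diag}(1,\rho)^{-1}A\operatorname{diag}(1,\rho)$ are $O(\rho^{n-2})$. By \eqref{eqn:outer}
with $m=m_0$ and Gronwall's inequality, $\log|\Psi_k(0)|\le C\rho^n$. This proves the first claim.

Let $g=1$. Fix $x$, $t$ and $m\ge m_0$, and let $y\to\infty$, so that $\rho=|y|^{1/3}$. We have
$V=y$, $U=\lambda-x$ and $W=4(\lambda^2+x\lambda+x^2)+2t$. Parametrize the $k$-th ray by $r=|\lambda|$, and
divide the second component of $\Psi_k$ by $2\sqrt{1+r}$. Up to a bounded term, the resulting system in $r$
is traceless. Its diagonal entries have modulus $|y|$, and its off-diagonal entries have modulus
$2r^{3/2}+O(1+r^{1/2})$. So its Hermitian part has norm at most $\sqrt{4r^3+|y|^2}+O(1+r^{1/2})$.

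At $|\xi|=m\rho$ we have $|\operatorname{Re}\Theta|=\int_0^{(m\rho)^2}2r^{3/2}\,dr+O(\rho)$. Integrating
from this point to $\lambda=0$ and using \eqref{eqn:outer}, we get
\[
\log|\Psi_k(0)|\le\rho^5\Bigl\{\int_0^\infty\bigl(\sqrt{4r^3+1}-2r^{3/2}\bigr)\,dr+\frac Cm\Bigr\}
+O(\rho^3).
\]
The integrand is at most $\min\{1,r^{-3/2}/4\}$, so the integral is at most $3/2$. Since $m$ is arbitrary
and $s_{jk}=\det(\Psi_j(0),\Psi_k(0))$, the second claim follows. \qed

\noindent{\it Proof of Theorem \ref{thm4}}. Let $s$ be one of the $s_{jk}$ that is nonconstant on
$E_{t_0}$. For fixed $x$ and $t$ and large $y$ we have $\rho=\|y\|$. So Lemma \ref{lem:growth} and
Cauchy's estimates bound the types of $s$ and of its first derivatives by a constant depending only on $g$.

Let $g=1$, and fix any $t$ for which $s$ is nonconstant on $E_t$. Lemmas \ref{lem:growth} and
\ref{lem:spread} give $\kappa(s)\le3<\sqrt3\,\kappa_1$. The form $l^2+lm+m^2$ takes no value strictly between
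$1$ and $3$, so \eqref{eqn:spectrum} forces $\kappa(s)\le\kappa_1$. By \eqref{eqn:basic} also
$\kappa(ds)\le\kappa_1$. Now \eqref{eqn:line} shows that $s$ and $ds$ have type at most $\kappa_1$ at every
$x$. \qed

The constant $\kappa_1$ has appeared before in another form. Bender and Komijani \cite{BK} considered the
real solutions of $\rP_{\rI}$ with $x(0)=0$, and found the asymptotics of the initial slopes that give
separatrices; see also \cite{LLLZ}. By the duplication and reflection formulas for the gamma function, their
expression for the $m$-th slope equals $(2\pi m/\kappa_1)^{3/5}$.

\end{document}
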